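\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hc}[1]{H(#1_{X|Y})}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Splicing the side-information:\\ A short proof of the price of ignorance in fixed-delay source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Sahai determined the fixed-delay error exponent of lossless source coding when the encoder knows the decoder's side-information, and bounded it from above when the encoder does not. This paper gives short, self-contained proofs of both theorems.

For the upper bound, the given decoder is run on side-information whose past has been redrawn from the true channel. If it is always right, the source string can be solved for from the transmitted bits. Counting therefore forces an error, and one likelihood ratio carries that error back to the true source. No feed-forward decoder, Fano-type inequality or strongly typical set is needed. The converse for the informed encoder is a special case of this bound, and the matching achievability follows from one exponential moment.
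\end{abstract}

\section{Introduction}

Classical theory attaches little value to telling a source encoder what the decoder already knows. The minimum rate is the conditional entropy either way \cite{SW}, and near that rate the block error exponent is also the same \cite{Gallager,CK}. One consequence is that data can be compressed after encryption by a party who has no key \cite{Johnson}.

Deadlines change this conclusion. Suppose that symbols arrive one at a time and each must be reproduced a fixed time later. Chang and Sahai \cite{CS} proved two theorems in this setting (see also the thesis \cite{Thesis}). An encoder that sees the side-information attains exactly their \emph{uncertainty-focusing bound}. An encoder that does not see it obeys a second bound, which for symmetric sources is just the block exponent. The gap is their ``price of ignorance.''

The second theorem is the harder one. Its proof in \cite{CS} adapts the channel-coding arguments of Pinsker \cite{Pinsker} and Sahai \cite{Sahai} and takes seven lemmas. It introduces two kinds of feed-forward decoder, shows that the optimal one ignores old side-information, bounds the entropy of the error sequence, finds an error-prone position far from both ends of a block, and changes measure on a strongly typical set. Later converses for streaming sources \cite{ZTM} and channels \cite{LTK} keep the feed-forward decoder and the entropy argument. The converse of Khisti and Draper for fading channels \cite{KD} likewise combines a genie with Fano's inequality and the chain rule.

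Here the decoder is left as it is, and its input is changed. To test it on symbol $j$, we replace the side-information before time $j$ by the earlier source symbols passed through a simulated copy of the true channel. This \emph{splice} has two effects. The old side-information contributes nothing to the likelihood ratio, because it comes from the true channel. It also reveals nothing new, because it is computed from symbols that were decoded earlier. Each effect takes one paragraph to verify, and together they prove the theorem. Applying that theorem to the pair (source, side-information) then gives the focusing converse, and a direct moment calculation replaces the Cram\'er and minimax steps in the achievability proof of \cite{CS}.

The theorems, the universal code, and the hybrid distribution that appears in Lemma~\ref{lem:tilt} are those of \cite{CS}, where the irrelevance of old side-information was also recognized. The count in Lemma~\ref{lem:count} is the usual strong converse for source coding \cite{Han}. Feeding a decoder its own earlier decisions is familiar from successive cancellation \cite{Polar}. Exponential moments of code lengths go back to Campbell \cite{Campbell}. They were applied to buffers in \cite{Jelinek,Humblet}, and their analogue with side-information appears in \cite{Arikan}. The queueing estimate is a standard one of Kingman's type \cite{Kingman}. What this paper adds is the splice and the shorter route that it permits.

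Section~\ref{sec:setup} states the results and Section~\ref{sec:example} illustrates them. Section~\ref{sec:ei} treats the informed encoder. Section~\ref{sec:si}, which can be read independently, treats the ignorant one. The appendices derive the parametric form and the symmetric case.

\section{Notation, setup and main results}\label{sec:setup}

The pairs $(X_i,Y_i)$, $i\ge1$, are iid with law $p$ on a finite set $\cX\times\cY$. Letters of zero marginal probability are discarded. Logarithms are binary. For a law $q$ on $\cX\times\cY$, we write $q_X$ for its first marginal and $\Hc{q}$ for its conditional entropy. Applied to strings, $q(\cdot|\cdot)$ means the product over coordinates. Let
\[
M=\max_y\,|\{x:p(x,y)>0\}|.
\]

\begin{definition}
An encoder of rate $R>0$ emits $\lfloor tR\rfloor-\lfloor(t-1)R\rfloor$ bits at each time $t\ge1$. It is \emph{ignorant} if these bits are a function of $X_1^t$, and \emph{informed} if they are a function of $(X_1^t,Y_1^t)$. A decoder of delay $\Delta$ consists of maps $\cD_j$ that compute an estimate $\hat X_j$ from the first $\lfloor(j+\Delta)R\rfloor$ bits and $Y_1^{j+\Delta}$. The error probability is $P_e(\Delta)=\sup_j\Pr(\hat X_j\ne X_j)$.
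\end{definition}

\begin{definition}
A family of rate-$R$ codes, one for each $\Delta$, achieves the exponent $E$ if for every $\epsilon>0$ there is a $K$ with $P_e(\Delta)\le K2^{-\Delta(E-\epsilon)}$ for all $\Delta$. The supremum of achievable exponents is $E_{ei}(R)$ for informed encoders and $E_{si}(R)$ for ignorant ones.
\end{definition}

\subsection{Background on block codes}

Gallager's function and the block upper bound are
\[
E_0(\rho)=\log\sum_y\Big(\sum_x p(x,y)^{\frac1{1+\rho}}\Big)^{1+\rho},
\qquad
E_b(R)=\min_{q:\,\Hc{q}\ge R}D(q\|p).
\]
It is classical that $E_b(R)=\sup_{\rho\ge0}\{\rho R-E_0(\rho)\}$ \cite{Gallager,CK}. With shared randomness, ignorant encoders achieve $\max_{0\le\rho\le1}\{\rho R-E_0(\rho)\}$ even under a fixed delay \cite{CDS}, and this equals $E_b(R)$ for $R\le E_0'(1)$. These facts are context only and are not used in the proofs.

\subsection{Main results}

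The uncertainty-focusing bound is
\begin{equation}\label{eq:F}
F(R)=\inf_{\alpha>0}\frac1\alpha E_b\big((1+\alpha)R\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{CS}}]\label{thm:ei}
For $R>\Hc{p}$ we have $E_{ei}(R)=F(R)$. In addition:
\begin{enumerate}
\item[(a)] The exponent is approached by a fixed-to-variable code of block length $N$ followed by a FIFO queue, and this code depends on neither $p$ nor $\Delta$. For each $0<E<F(R)$ and all sufficiently large $N$,
\begin{equation}\label{eq:ach}
P_e(\Delta)\le2^{-E(\Delta-2N)}\qquad\text{for all }\Delta.
\end{equation}
\item[(b)] If $E_0''(0)\neq0$, the graph of $E_{ei}$ over $\Hc{p}<R<\log M$ is the curve
\[
R=E_0(\rho)/\rho,\qquad E_{ei}(R)=E_0(\rho),\qquad\rho>0.
\]
It starts with positive slope $2\Hc{p}/E_0''(0)$, and $E_{ei}(R)=\infty$ for $R\ge\log M$. If $E_0''(0)=0$, then $E_{ei}(R)$ is $0$ below $\Hc{p}$ and $\infty$ above it.
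\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{CS}}]\label{thm:si}
For every $R>0$,
\begin{equation}\label{eq:si}
\begin{split}
E_{si}(R)\le\min\bigg\{&\inf_{\substack{q,\ \alpha\ge1:\\ \Hc{q}>(1+\alpha)R}}\frac1\alpha D(q\|p),\\
&\inf_{\substack{q,\ 0\le\alpha\le1:\\ \Hc{q}>(1+\alpha)R}}\Big[\frac{1-\alpha}{\alpha}D(q_X\|p_X)+D(q\|p)\Big]\bigg\}.
\end{split}
\end{equation}
\end{theorem}

At $\alpha=0$ the bracket means its limit as $\alpha\downarrow0$.

\begin{corollary}[{\cite[Corollary 1]{CS}}]\label{cor:sym}
Let $Y$ be uniform on a finite abelian group, and let $X=Y\oplus S$ with $S\sim p_S$ independent of $Y$. For $R\ne\log M$,
\[
E_{si}(R)\le E_b(R)=\min_{q_S:\,H(q_S)\ge R}D(q_S\|p_S).
\]
\end{corollary}

The exception $R=\log M$ is not stated in \cite{CS}, but it is necessary. Take the group $\mathbb{Z}_4$, let $S$ be nonuniform on $\{0,1\}$, and let $R=1$. Then $E_b(1)$ is finite, yet sending $X\bmod2$ gives zero error. When $p_S$ has full support, the excluded rate is the trivial one, $\log|\cX|$.

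\section{Application and a numeric example}\label{sec:example}

Let a binary stream with $\Pr(S=1)=0.1$ be protected by a one-time pad and sent at rate $R=\log1.6\approx0.678$.

If compression comes first, Theorem~\ref{thm:ei} applies with constant side-information. Since $E_0(1)=2\log(\sqrt{0.1}+\sqrt{0.9})=R$, the exponent is $E_0(1)\approx0.678$.

If encryption comes first, the compressor sees $X=Y\oplus S$ and only the decoder has the key $Y$. The law with $q_S(1)=0.18$ has entropy above $0.680$ and divergence below $0.043$, so Corollary~\ref{cor:sym} puts the exponent below $0.043$. Asymptotically, the same reliability then takes more than $15$ times the delay.

\section{The informed encoder}\label{sec:ei}

This section proves that $E_{ei}(R)=F(R)$, together with part (a) of Theorem~\ref{thm:ei}. Part (b) is a calculation given in Appendix~\ref{app:param}.

\subsection{Achievability}

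For $\rho>0$, put $Z(y)=\sum_xp(x,y)^{1/(1+\rho)}$ and define the tilted law $q^\rho$ by
\[
q^\rho(y)=2^{-E_0(\rho)}Z(y)^{1+\rho},\qquad q^\rho(x|y)=p(x,y)^{1/(1+\rho)}/Z(y).
\]
It has the same support as $p$, and
\begin{equation}\label{eq:factor}
p(x,y)=2^{E_0(\rho)}\,q^\rho(x,y)\,q^\rho(x|y)^\rho.
\end{equation}

\begin{lemma}\label{lem:rho}
If $R>\Hc{p}$, $\rho>0$ and $E_0(\rho)\ge\rho R$, then $F(R)\le\rho R$.
\end{lemma}

\begin{IEEEproof}
Averaging the logarithm of \eqref{eq:factor} under $q^\rho$ gives
\[
D(q^\rho\|p)=\rho\Hc{q^\rho}-E_0(\rho)\le\rho\big(\Hc{q^\rho}-R\big).
\]
This inequality rules out $q^\rho=p$, since $\Hc{p}<R$. The divergence is therefore positive, and so is $\alpha=\Hc{q^\rho}/R-1$. Using this $\alpha$ in \eqref{eq:F} gives $F(R)\le D(q^\rho\|p)/\alpha\le\rho R$.
\end{IEEEproof}

Cut the stream into blocks of length $N$. For a block $(x,y)$, let $T(x,y)$ be the set of strings $x'$ such that $(x',y)$ has the same joint type as $(x,y)$. The codeword is a $1$, then the joint type in $\lceil|\cX||\cY|\log(N+1)\rceil$ bits, then the index of $x$ in $T(x,y)$ in $\lceil\log|T(x,y)|\rceil$ bits. The codeword of block $k$ joins a FIFO queue just after time $kN$. The encoder sends bits from the queue, and sends $0$ when the queue is empty. The decoder knows $y$, so it can parse the stream, and it recovers each block once the last bit of its codeword arrives.

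\begin{lemma}\label{lem:moment}
With $C_N=8(N+1)^{|\cX||\cY|}$, the length $\ell$ of a codeword satisfies $\Ex\,2^{\rho\ell}\le C_N^\rho\,2^{NE_0(\rho)}$.
\end{lemma}

\begin{IEEEproof}
All members of $T(x,y)$ are equally likely under $q^\rho(\cdot|y)$. Hence $2^\ell\le C_N|T(x,y)|\le C_N/q^\rho(x|y)$. Raise this to the power $\rho$ and take expectations. By \eqref{eq:factor}, each of the $N$ coordinates contributes the factor $\Ex[q^\rho(X_1|Y_1)^{-\rho}]=2^{E_0(\rho)}$.
\end{IEEEproof}

Fix $0<E<F(R)$ and put $\rho=E/R$. Lemma~\ref{lem:rho} shows that $E_0(\rho)<\rho R$. By Lemma~\ref{lem:moment}, for all large $N$,
\[
\theta:=2^{-\rho NR}\,\Ex\,2^{\rho\ell}\le\tfrac12.
\]

We may assume $\Delta\ge2N$, since otherwise \eqref{eq:ach} is trivial. Suppose that symbol $i$, in block $k$, misses its deadline $i+\Delta$. Among the first $k$ codewords, let number $k-m+1$ be the last one that found the queue empty. Every bit sent after time $(k-m+1)N$ and up to the deadline belongs to codewords $k-m+1,\dots,k$, and at least one of their bits is still waiting. Since $i>(k-1)N$, their lengths satisfy
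\[
\ell_{k-m+1}+\dots+\ell_k\ \ge\ \lfloor(i+\Delta)R\rfloor-\lfloor(k-m+1)NR\rfloor+1\ >\ (\Delta-2N+mN)R.
\]
The lengths are iid. For each fixed $m$, Markov's inequality bounds the probability of this event by $\theta^m2^{-\rho R(\Delta-2N)}$. Summing over $m\ge1$ gives \eqref{eq:ach}.

Thus $E_{ei}(R)\ge F(R)$. The single family with $N=\lceil\sqrt\Delta\rceil$ achieves every $E<F(R)$, for every source with $\Hc{p}<R$. \hfill$\blacksquare$

\subsection{Converse}\label{sec:eiconv}

Let $R>0$. An informed encoder for $X$ is an ignorant encoder for the source $X'=(X,Y)$ with side-information $Y$. The decoder can estimate $X'_j$ by $(\hat X_j,Y_j)$, with the same error probability. So Theorem~\ref{thm:si} applies.

A law $q$ of $(X,Y)$ induces a law of $(X',Y)$ with conditional entropy $\Hc{q}$. Its joint and marginal divergences both equal $D(q\|p)$, so both expressions in \eqref{eq:si} reduce to $D(q\|p)/\alpha$. Hence
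\[
E_{ei}(R)\le D(q\|p)/\alpha\qquad\text{whenever }\Hc{q}>(1+\alpha)R.
\]
If $\Hc{q}=(1+\alpha)R$, apply this to $\alpha'<\alpha$ and let $\alpha'\uparrow\alpha$. Therefore $E_{ei}(R)\le F(R)$. \hfill$\blacksquare$

\section{The ignorant encoder}\label{sec:si}

This section proves Theorem~\ref{thm:si}. Fix $q$ and $\alpha$ with $\Hc{q}>(1+\alpha)R$. It suffices to treat $\alpha>0$, because the constraint is strict and the value at $\alpha=0$ is a limit. Write $D=D(q\|p)$ and $D_X=D(q_X\|p_X)\le D$, and assume $D<\infty$. On its own range of $\alpha$, each expression in \eqref{eq:si} equals
\[
c=\frac1\alpha D_X+\min\Big\{1,\frac1\alpha\Big\}(D-D_X).
\]
We show that every ignorant code has $P_e(\Delta)\ge2^{-c\Delta-o(\Delta)}$. The code is put through $n$ tests. One of them almost certainly fails, while the chance that any given one fails is controlled by $P_e(\Delta)$.

\subsubsection{Splicing the side-information}

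Let $n=\lceil\Delta/\alpha\rceil$. In this section, $\Pr$ refers to the following experiment. Draw independent pairs $(X_i,Y_i)$, with law $q$ for $i\le n$ and law $p$ for $n<i\le n+\Delta$. Independently of these and of each other, draw random maps $f_1,\dots,f_n:\cX\to\cY$ with
\[
\Pr(f_i(x)=y)=p(y|x).
\]
Encode $X_1^{n+\Delta}$ once, obtaining a string $B$ of at most $(n+\Delta)R\le n(1+\alpha)R$ bits. For $1\le j\le n$, test $j$ checks whether
\begin{equation}\label{eq:test}
X_j=\cD_j\big(B;\ f_1(X_1),\dots,f_{j-1}(X_{j-1}),\ Y_j,\dots,Y_{j+\Delta}\big),
\end{equation}
where $\cD_j$ reads only the first $\lfloor(j+\Delta)R\rfloor$ bits of $B$. Let $A_j$ be the event that test $j$ fails.

\subsubsection{Some test fails}

\begin{lemma}\label{lem:count}
$\Pr(A_1\cup\dots\cup A_n)\to1$ as $\Delta\to\infty$, uniformly over codes.
\end{lemma}

\begin{IEEEproof}
Condition on $Y_1^{n+\Delta}$ and $f_1,\dots,f_n$. Then $X_1^n$ has law $q(\cdot|Y_1^n)$. If no test fails, the equations \eqref{eq:test} determine $X_1,X_2,\dots,X_n$ in turn from $B$. So $X_1^n$ lies in a fixed list of at most $2^{n(1+\alpha)R}$ strings, one for each bit string. Choose $h$ with $(1+\alpha)R<h<\Hc{q}$. The listed strings of conditional probability at most $2^{-nh}$ have total probability at most $2^{n(1+\alpha)R-nh}$. Removing the conditioning,
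\[
\Pr(\text{no test fails})\le2^{n(1+\alpha)R-nh}+\Pr\big(q(X_1^n|Y_1^n)>2^{-nh}\big).
\]
The first term tends to $0$, and so does the second by the law of large numbers.
\end{IEEEproof}

\subsubsection{Each test is bounded by the true error probability}

\begin{lemma}\label{lem:tilt}
Let $\gamma=c\Delta+D+n^{2/3}$. There is a $\kappa>0$, depending only on $p$ and $q$, such that for all $j\le n$,
\[
\Pr(A_j)\le2^\gamma P_e(\Delta)+e^{-\kappa n^{1/3}}.
\]
\end{lemma}

\begin{IEEEproof}
Pair $X_1,\dots,X_{j+\Delta}$ with the side-information symbols used in \eqref{eq:test}. Since the encoder sees only the source, $A_j$ is exactly the event that the code errs on symbol $j$ when it is run on these pairs. The pairs are independent. Pair $i$ has law $q_X(x)p(y|x)$ for $i<j$, law $q$ for $j\le i\le n$, and law $p$ for $i>n$. Their log-likelihood ratio against the true law $p^{\otimes(j+\Delta)}$ is therefore
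\[
L=\sum_{i<j}\log\frac{q_X(X_i)}{p_X(X_i)}+\sum_{i=j}^{\min\{n,\,j+\Delta\}}\log\frac{q(X_i,Y_i)}{p(X_i,Y_i)}.
\]
An outcome with $L\le\gamma$ is at most $2^\gamma$ times as likely as it is under the true law. Hence
\[
\Pr(A_j)\le2^\gamma P_e(\Delta)+\Pr(L>\gamma).
\]
The sum $L$ has at most $n$ terms. At most $\min\{n,\Delta+1\}$ of them have mean $D$, and the rest have mean $D_X$. Since $n\le\Delta/\alpha+1$,
\[
\Ex L\le nD_X+\min\{n,\Delta+1\}(D-D_X)\le c\Delta+D.
\]
The terms are independent and lie in an interval $[-b,b]$, where $b>0$ depends only on $p$ and $q$. For such a sum, Hoeffding's inequality \cite{Hoeffding} states that $\Pr(L>\Ex L+t)\le e^{-t^2/(2nb^2)}$. Take $t=n^{2/3}$.
\end{IEEEproof}

\subsubsection{Completing the proof}

By the two lemmas and the union bound,
\[
1-o(1)\le\sum_{j=1}^n\Pr(A_j)\le n2^\gamma P_e(\Delta)+ne^{-\kappa n^{1/3}}.
\]
So for large $\Delta$ we have $P_e(\Delta)\ge2^{-\gamma}/(2n)=2^{-c\Delta-o(\Delta)}$, and $E_{si}(R)\le c$. \hfill$\blacksquare$

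The proof also covers codes with shared randomness independent of the source. The random seed joins the conditioning in Lemma~\ref{lem:count} and contributes nothing to $L$.

\section{Conclusions}

Both converses of \cite{CS} follow from one count and one change of measure. Each part of the bound \eqref{eq:si} can be read from the likelihood ratio $L$. An atypical source must be paid for over the whole past, since the encoder has seen it. Atypical side-information must be paid for only over the decoding window, since its past can be simulated. An informed encoder has seen everything, so everything is paid for over the whole past, and this is the focusing bound. We do not address whether \eqref{eq:si} is tight for asymmetric sources.

\appendices

\section{The parametric form of $E_{ei}(R)$}\label{app:param}

This appendix proves Theorem~\ref{thm:ei}(b). Write $H=\Hc{p}$ and $V=E_0''(0)$. If $D(q\|p)<\infty$, then $\Hc{q}\le\log M$. Hence $F(R)=\infty$ for $R\ge\log M$.

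Let $\imath=-\log p(X|Y)$. By definition, $2^{E_0(\rho)}=\Ex\big[(\Ex[2^{\rho\imath/(1+\rho)}|Y])^{1+\rho}\big]$. Taylor expansion gives
\[
(1+\rho)\log\Ex[2^{\rho\imath/(1+\rho)}|Y]=\rho\,\Ex[\imath|Y]+\tfrac{\ln2}{2}\rho^2\Var(\imath|Y)+O(\rho^3).
\]
Expanding the outer expectation and using the law of total variance,
\begin{equation}\label{eq:taylor}
E_0(\rho)=\rho H+\tfrac12\rho^2V+O(\rho^3),\qquad V=(\ln2)\Var\imath.
\end{equation}

Suppose that $V=0$. Then $p(x|y)$ is constant on the support of $p$, so it equals $1/M$ there, and $H=\log M$. Thus $E_{ei}(R)=\infty$ for $R>H$. For $R<H$, Section~\ref{sec:eiconv} with $q=p$ gives $E_{ei}(R)=0$.

Now suppose that $V>0$, which forces $H>0$. Fix $\rho>0$ and set $R=E_0(\rho)/\rho$. For any $q$ with $D(q\|p)<\infty$, averaging the logarithm of \eqref{eq:factor} under $q$ gives
\begin{equation}\label{eq:var}
D(q\|p)-\rho\Hc{q}+\rho R=D(q\|q^\rho)+\rho\sum_yq(y)D\big(q(\cdot|y)\,\|\,q^\rho(\cdot|y)\big)\ge0.
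\end{equation}
We have $q^\rho\ne p$, since otherwise \eqref{eq:factor} would make $\imath$ constant. Taking $q=p$ in \eqref{eq:var} therefore shows that $R>H$, and Lemma~\ref{lem:rho} gives $F(R)\le\rho R$. On the other hand, by \eqref{eq:var}, every $q$ with $\Hc{q}\ge(1+\alpha)R$ has $D(q\|p)\ge\alpha\rho R$. So $F(R)=\rho R=E_0(\rho)$.

The map $\rho\mapsto E_0(\rho)/\rho$ is continuous, and it is injective because $\rho=F(R)/R$. It tends to $H$ as $\rho\downarrow0$, by \eqref{eq:taylor}. It tends to $\log M$ as $\rho\to\infty$, because $Z(y)\to|\{x:p(x,y)>0\}|$. It is therefore an increasing bijection onto $(H,\log M)$. Finally, \eqref{eq:taylor} gives $F(R)=\rho H+O(\rho^2)$ and $R-H=\rho V/2+O(\rho^2)$, so the initial slope is $2H/V$. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:sym}}

Given $q_S$, let $q(x,y)=q_S(x\ominus y)/|\cY|$. Then $q_X=p_X$, $\Hc{q}=H(q_S)$ and $D(q\|p)=D(q_S\|p_S)$. Conversely, under an arbitrary $q$, the law of $X\ominus Y$ has entropy at least $\Hc{q}$ and divergence from $p_S$ at most $D(q\|p)$. This proves the formula for $E_b(R)$.

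If $H(q_S)>R$, Theorem~\ref{thm:si} with a small $\alpha>0$ gives $E_{si}(R)\le D(q_S\|p_S)$. For $R<\log M$, mix a minimizing $q_S$ with a fraction $\epsilon$ of the uniform law on the support of $p_S$. By concavity the entropy now exceeds $R$, and the divergence tends to $E_b(R)$ as $\epsilon\downarrow0$. For $R>\log M$ we have $E_b(R)=\infty$, and there is nothing to prove. \hfill$\blacksquare$

\end{document}
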